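\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\fp}{\p_\Phi}
\newcommand{\fe}{\e_\Phi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\FF}{${\mathcal F}/{\mathcal F}$}
\newcommand{\IF}{${\mathcal I}/{\mathcal F}$}
\newcommand{\II}{${\mathcal I}/{\mathcal I}$}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of the Cardinality Classification\\ of Point-Shift Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point-shift $F$ splits a stationary point process into connected components, and each component into foils. Baccelli and Haji-Mirsadeghi proved that every component is either finite, or a two-ended tree with finite foils, or a one-ended tree with infinite foils. A short proof of this classification is given. It uses a single mass transport, that from $x$ to $F^n(x)$, with three choices of the mass. This shows directly that a foil is finite if and only if it meets the intersection of the images of the iterates of $F$. The three classes then correspond to the three forms which this intersection can take in a component: a cycle, a bi-infinite path, or the empty set.
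\end{abstract}

\tableofcontents

\section{Introduction}

A point-shift $F$ is a translation invariant rule which sends every point of a stationary point process $\Phi$ to a point of $\Phi$. Joining each point to its image gives a random graph. Two points of this graph lie in the same \emph{foil} when some iterate of $F$ gives them the same image. A point is \emph{primeval} when it belongs to the image of every iterate.

The subject of this paper is the cardinality classification of F.~Baccelli and M.-O.~Haji-Mirsadeghi \cite[Theorem~21]{BH}, stated below as Theorem~\ref{thm:main}. It sorts the connected components of the graph into three classes, according to whether the component and its foils are finite or infinite, and it describes the primeval points in each class.

The proof given here rests on one identity. Let $K$ be the set of primeval points and $l(0)$ the cardinality of the foil of the origin. Under the Palm probability, for every union of foils $U$ chosen in a translation invariant way,
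\begin{equation}\label{eq:key}
\fp\left[0\in K\cap U\right]=\fe\left[\frac{\ind_U(0)}{l(0)}\right].
\end{equation}
The right side vanishes when $U$ consists of the infinite foils, and the left side vanishes when $U$ consists of the foils which miss $K$. So a foil is finite exactly when it meets $K$. Together with the fact that $F$ permutes $K$, this leaves only a few deterministic lines to reach the classification.

Point-shifts go back to J.~Mecke \cite{Me}, and the mass transport principle for stationary random measures is developed by G.~Last and H.~Thorisson in \cite{LT}. The original proof of the classification \cite{BH} first establishes that finite non-empty subsets of infinite sets cannot be selected in an invariant way. It applies this principle five times, to rule out as many configurations, and uses the order of the foils and K\"onig's lemma to locate the sets to be selected. The theorem was extended to unimodular networks by Baccelli, Haji-Mirsadeghi and A.~Khezeli \cite{BHK}, and to point processes on unimodular groups by J.~T.~Murphy \cite{Mu}. These two papers prove the selection principle by mass transport, and their proofs of the classification are again built on repeated applications of it. For a recent use of the theorem, see \cite{BK}.

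The present proof needs neither the selection principle nor the order of the foils, and the probabilistic part involves no distinction between types of components. Three of its ingredients come from the earlier work. The finiteness of the degrees is in \cite[Proposition~24]{BH}. The fact that $F$ permutes $K$ is in \cite[Lemma~3.11]{Mu}. The case $U=\Phi$ of \eqref{eq:key}, and the weight $1/l_n$ used to obtain it, are in \cite[Section~7.1]{BH}, where they come after the classification and are observed to be consistent with it. All three are proved again below. The contribution of this paper is to prove \eqref{eq:key} for an arbitrary union of foils, without the classification, and to derive the classification from it.

Section~\ref{sec:discrete} contains the deterministic notions and Section~\ref{sec:pp} the probabilistic setting. The theorem is stated and proved in Section~\ref{sec:class}. For completeness, the appendix derives the two standard facts of Palm calculus which are used.

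\section{Discrete Foliations}\label{sec:discrete}

The terminology of this section is that of \cite{BH}. Throughout, $F$ is a map from a countable set $X$ to itself, and $|A|$ is the cardinality of the set $A$.

\subsection{Foils and Components}

For $n\ge 0$ and $x,y\in X$, put
\[
D_n(y)=\{z\in X:\ F^n(z)=y\},\qquad l_n(x)=|D_n(F^n(x))|.
\]
The sets $D_n(F^n(x))$ contain $x$ and increase with $n$. Their union $L(x)$ is the \emph{foil} of $x$, and its cardinality is $l(x)=\lim_n l_n(x)$. The foils partition $X$, and each $D_n(y)$ is contained in a single foil. The points $F(x)$ and $F(x')$ share a foil if and only if $x$ and $x'$ do. Hence, given a foil $L$, at most one foil is mapped into $L$. When it exists, it is called the \emph{junior} foil of $L$.

The graph $G^F$ has vertex set $X$ and one edge from each $x$ to $F(x)$. Two points $x,y$ are in the same connected component if and only if $F^m(x)=F^n(y)$ for some $m,n\ge0$. A component $C$ is thus a union of foils, and $F^{-1}(C)=C$.

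Since each vertex emits exactly one edge, the cycles of $G^F$, directed or not, are the periodic orbits of $F$; a fixed point counts as a cycle of length one. A component without a periodic point is called \emph{acyclic}, and it is an infinite tree. A \emph{bi-infinite path} is a sequence $(x_i)_{i\in\Z}$ of distinct points with $F(x_i)=x_{i+1}$, considered up to a shift of the index.

\subsection{Primeval Points}

The sets $K_n=F^n(X)=\{y:\ D_n(y)\neq\emptyset\}$ decrease with $n$. The points of
\[
K=\bigcap_{n\ge0}K_n
\]
are called \emph{primeval}. One has $F(K)\subset K$, and all cycles and bi-infinite paths lie in $K$. For a component $C$, the set $F^\infty(C):=\bigcap_n F^n(C)$ is equal to $K\cap C$.

\begin{lem}\label{lem:orbit}
Suppose that $F$ maps $K$ bijectively onto itself. Let $C$ be a component containing a point $x_0\in K$, and let $(x_i)_{i\in\Z}$ be the orbit of $x_0$ under this bijection. Then $K\cap C=\{x_i:\ i\in\Z\}$, and every foil of $C$ contains exactly one point of $K$.
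\end{lem}

\begin{proof}
The orbit lies in $K\cap C$. If $y\in C$, then for some $m,n\ge 0$,
\[
F^n(y)=F^m(x_0)=F^n(x_{m-n}),
\]
so that $x_{m-n}\in L(y)$. No foil contains two points of $K$, because all iterates of $F$ are injective on $K$. In particular, $y=x_{m-n}$ if $y\in K$.
\end{proof}

\section{Point Processes and Point-Shifts}\label{sec:pp}

\subsection{Setting}

Let $(\theta_t)_{t\in\R^d}$ be a measurable flow on a probability space, preserving the probability $\p$. Let $\Phi$ be a simple point process on $\R^d$, identified with its support, which is stationary in the sense that $\Phi(\theta_t\omega)=\Phi(\omega)-t$. Put $Q=[0,1)^d$. As in \cite[Section~5]{BH}, the process is assumed to have a Palm probability, that is, its intensity $\lambda=\e|\Phi\cap Q|$ is positive and finite.

A \emph{point-shift} is a family of maps $F_\omega:\Phi(\omega)\to\Phi(\omega)$, measurable in $(\omega,x)$, such that $F_{\theta_t\omega}(x-t)=F_\omega(x)-t$. This includes the point-shifts of \cite{BH}, which depend on $\omega$ through $\Phi(\omega)$ only. The notions of Section~\ref{sec:discrete} are applied to $X=\Phi(\omega)$ and $F=F_\omega$, and $\omega$ is omitted from the notation.

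A function $h(\omega,x)$, defined for $x\in\Phi(\omega)$, is \emph{flow-adapted} if it is measurable and $h(\theta_t\omega,x-t)=h(\omega,x)$. A subset of $\Phi$ is flow-adapted if its indicator is. All the functions and sets used below are obtained from $F$ by countable operations over the points of $\Phi$, and are therefore flow-adapted.

\subsection{The Transport Formula}

The expectation under the Palm probability $\fp$ is given, for $h$ flow-adapted and either non-negative or bounded, by
\begin{equation}\label{eq:palm}
\fe[h(0)]=\frac1\lambda\,\e\Big[\sum_{x\in\Phi\cap Q}h(x)\Big].
\end{equation}
The next lemma is classical and is proved in the appendix. Its second part is the mass transport principle when each point $x$ sends the mass $h(x)$ to $F^n(x)$.

\begin{lem}\label{lem:palm}
Let $h$ be a flow-adapted function.
\begin{enumerate}
\item[(a)] If $h\ge0$, then $\fe[h(0)]=0$ if and only if, $\p$-almost surely, $h$ vanishes at all points of $\Phi$.
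\item[(b)] If $h$ is bounded, then for all $n\ge0$,
\begin{equation}\label{eq:mt}
\fe[h(0)]=\fe\Big[\sum_{x\in D_n(0)}h(x)\Big].
\end{equation}
\end{enumerate}
\end{lem}

Part (a) is used without further mention to pass between statements on the origin under $\fp$ and statements on all points of $\Phi$ under $\p$.

\section{Cardinality Classification}\label{sec:class}

\subsection{The Three Classes}

\begin{thm}[Baccelli and Haji-Mirsadeghi]\label{thm:main}
Let $F$ be a point-shift of a stationary point process $\Phi$, as in Section~\ref{sec:pp}. With $\p$-probability one, every component $C$ of $G^F$ has one of the following forms.
\begin{description}
\item[Class \FF:] $C$ is finite. If $n$ is its number of foils, then
\begin{itemize}
\item $C$ contains exactly one cycle, and this cycle has length $n$;
\item the vertex set of this cycle is $F^\infty(C)$.
\end{itemize}
\item[Class \IF:] $C$ is infinite and its foils are all finite. Then
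\begin{itemize}
\item $C$ is acyclic;
\item every foil of $C$ has a junior foil;
\item $C$ contains exactly one bi-infinite path, and the vertex set of this path is $F^\infty(C)$.
\end{itemize}
\item[Class \II:] $C$ is infinite and its foils are all infinite. Then
\begin{itemize}
\item $C$ is acyclic;
\item $F^\infty(C)$ is empty.
\end{itemize}
\end{description}
\end{thm}

All the probability in the proof is contained in the following proposition.

\begin{prop}\label{prop:main}
Almost surely,
\begin{enumerate}
\item[(i)] $F$ maps $K$ bijectively onto itself;
\item[(ii)] a foil is finite if and only if it meets $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Formula \eqref{eq:mt} is applied with three choices of $h$.

\smallskip
\emph{First choice: $h=1$.} This gives $\fe|D_n(0)|=1$, so almost surely all the sets $D_n(y)$ are finite. If $y\in K$, the finite sets $D_1(y)\cap K_m$ are non-empty and decrease with $m$, so they have a common point. Hence $F(K)=K$.

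\smallskip
\emph{Second choice: $h=\ind_K$.} Since $F^n(K)=K$, one has $|D_n(y)\cap K|\ge\ind_K(y)$. By \eqref{eq:mt}, the two sides have the same Palm expectation. So almost surely,
\begin{equation}\label{eq:one}
|D_n(y)\cap K|=\ind_K(y)\qquad\text{for all } n\ge 0 \text{ and } y\in\Phi .
\end{equation}
The case $n=1$ is (i).

\smallskip
\emph{Third choice: $h=\ind_U\,(1/l_n-\ind_K)$,} where $U$ is a flow-adapted union of foils and $1/\infty=0$. The set $D_n(y)$ lies in a single foil, and $l_n=|D_n(y)|$ on this set. Therefore, by \eqref{eq:one},
\[
\sum_{x\in D_n(y)}h(x)=
\begin{cases}
1-\ind_K(y) & \text{if } \emptyset\neq D_n(y)\subset U,\\
0 & \text{otherwise.}
\end{cases}
\]
This sum is $0$ or $1$, and it can be $1$ only if $y\in K_n\setminus K$. So \eqref{eq:mt} gives
\[
0\ \le\ \fe\left[\frac{\ind_U(0)}{l_n(0)}\right]-\fp[0\in K\cap U]\ \le\ \fp[0\in K_n\setminus K].
\]
As $n\to\infty$, one has $K_n\downarrow K$ and $l_n\uparrow l$. By bounded convergence,
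\[
\fp[0\in K\cap U]=\fe\left[\frac{\ind_U(0)}{l(0)}\right],
\]
which is \eqref{eq:key}. If $U$ is the union of the infinite foils, the right side is zero, so almost surely no infinite foil meets $K$. If $U$ is the union of the foils which miss $K$, the left side is zero, so almost surely all these foils are infinite. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which (i) and (ii) hold, and a component $C$. Recall that $F^\infty(C)=K\cap C$ contains all cycles and bi-infinite paths of $C$.

If $K\cap C$ is empty, then $C$ is acyclic, and all its foils are infinite by (ii). This is Class \II.

Otherwise, by (i) and Lemma~\ref{lem:orbit}, $K\cap C$ is a single orbit $(x_i)_{i\in\Z}$, and every foil of $C$ contains exactly one of its points. By (ii), these foils are all finite. If the orbit has a finite number $n$ of points, it is the only cycle of $C$, and $C$ is the union of $n$ finite foils. This is Class \FF. If the orbit is infinite, then $C$ is infinite and acyclic, $(x_i)$ is its only bi-infinite path, and each foil $L(x_i)$ has $L(x_{i-1})$ as its junior. This is Class \IF.
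\end{proof}

The count of ends given in \cite{BH} follows at once.

\begin{cor}
Almost surely, the components of Class \IF{} have two ends and those of Class \II{} have one.
\end{cor}

\begin{proof}
Once a ray has crossed an edge against its direction, it crosses all later edges in this way. A ray is thus either a forward orbit or, from some point on, a backward orbit. The forward orbits of a component merge and define one end. A backward orbit consists of primeval points. There is hence none in Class \II, and in Class \IF{} every backward orbit runs along the bi-infinite path and defines the same second end.
\end{proof}

\subsection{Comments and an Example}

\subsubsection{The Excluded Configurations}

The proof in \cite{BH} gives separate arguments against an infinite component with a cycle, a component with both finite and infinite foils, a finite foil without a junior, and bi-infinite paths through infinite foils. In view of Lemma~\ref{lem:orbit}, each of these configurations contains an infinite foil which meets $K$ or a finite foil which misses $K$. This is why the single identity \eqref{eq:key} disposes of all of them. The freedom in the choice of $U$ is what makes this possible: for $U=\Phi$ alone, the contributions of the two kinds of foils could cancel.

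\subsubsection{Unimodular Networks and Groups}

The proof uses $\R^d$ only through Lemma~\ref{lem:palm}. For a vertex-shift on a unimodular network, with the root in place of the origin, part (b) is an instance of the definition of unimodularity and part (a) is \cite[Lemma~2.3]{AL}. For a point process of finite intensity on a unimodular group, both parts are recalled in \cite[Section~1]{Mu}. The same proof therefore gives Theorem~\ref{thm:main} in the settings of \cite{BHK} and \cite{Mu}.

\subsubsection{Infinite Intensity}

The standing assumption $\lambda<\infty$ cannot be removed. Let $V$ be uniform on $[0,1)$ and, independently, let $(N_i)_{i\in\Z}$ be i.i.d.\ positive integers with infinite mean. Let $\Phi\subset\R$ consist of the points $a_i=V+i$ and of the points $a_i+2^{-j-2}$, $1\le j\le N_i$. This process is stationary and locally finite. The $a_i$ can be recognized as the points with no other point within distance $1/2$ on their left. So
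\[
F(a_i)=a_i,\qquad F(a_i+2^{-j-2})=a_{i+j}
\]
defines a point-shift. For fixed $i$, the events $\{N_{i-j}\ge j\}$, $j\ge1$, are independent and their probabilities have an infinite sum. By the Borel--Cantelli lemma, each $a_i$ has infinitely many preimages. Every component is then infinite and contains a cycle, so it belongs to none of the three classes.

\section{Appendix}

\subsection{Mass Transport}

\begin{proof}[Proof of Lemma~\ref{lem:palm}]
The cubes $Q_z=Q+z$, $z\in\Z^d$, partition $\R^d$.

(a) By stationarity, $\e\big[\sum_{x\in\Phi\cap Q_z}h(x)\big]=\lambda\,\fe[h(0)]$ for all $z$, and there are countably many cubes.

(b) Assume first that $h\ge0$, and put
\[
m(z,z')=\e\Big[\sum_{x\in\Phi\cap Q_z}h(x)\,\ind\{F^n(x)\in Q_{z'}\}\Big].
\]
Stationarity gives $m(0,z)=m(-z,0)$. Summing over $z\in\Z^d$,
\[
\e\Big[\sum_{x\in\Phi\cap Q}h(x)\Big]
=\sum_z m(0,z)=\sum_z m(-z,0)
=\e\Big[\sum_{y\in\Phi\cap Q}\ \sum_{x\in D_n(y)}h(x)\Big].
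\]
By \eqref{eq:palm}, this is \eqref{eq:mt}. For a bounded $h$ of either sign, apply this to the positive and negative parts, for which both sides are finite.
\end{proof}

\end{document}
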